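# Second-Order Robust Decoupling of Interacting Spin-1 Ensembles with Unbalanced Two-Tone Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decoupling a dense spin-1 ensemble means removing two kinds of on-site disorder, two drive errors and the dipolar interaction, all of which also act during the pulses. The recently discovered AID-ROD sequences remove three of these five channels at first order with an 18-pulse block, and use 126 pulses to reduce the interaction. Here we introduce TIDE, a family of sequences in closed form, in which the two microwave tones are unbalanced by an amount set by the duty cycle. We prove that 18 pulses cancel all five channels at first order, for any pulse width and envelope. With 54 pulses, every single-spin error also cancels at second order. With 108 pulses, the only surviving second-order term is the product of a drive error and a dipolar coupling. A 108-pulse echo variant retains second-order single-spin protection however large the magnetic dephasing between pulses. All results are analytical and concern orders of error suppression.

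## Introduction

Quantum sensors and memories built from spin ensembles are limited by disorder and by interactions among the spins. Dynamical decoupling averages both away, and average Hamiltonian theory describes the remainder order by order [1,2]. A useful sequence must also correct the errors of its own pulses.

This is harder for three levels than for two. For spin-1 nitrogen-vacancy (NV) centers, interaction decoupling with ideal pulses [3] was followed by the robust sequence DROID-C3PO [4]. Yan *et al.* [5] then nearly doubled its measured coherence time with AID-ROD, found by an AI-guided search. An 18-pulse block of AID-ROD-1 cancels linear disorder, quadratic disorder and common-mode amplitude error at first order. It leaves a differential amplitude error and a dipolar term, and seven blocks are combined to reduce the latter.

Group theory offers another route. Eulerian cycles cancel systematic pulse errors [6], and the Heisenberg–Weyl group decouples a single qudit [7]. Read *et al.* [8] constructed sequences for interacting qutrits from finite subgroups of SU(3), and adapted them to NV centers by factorizing and orienting the group. These constructions guarantee first-order cancellation, as does a recent zero-field sequence [9]. Higher orders have been reached for interacting qubits [10], and by general but long concatenated constructions [11]. Can a spin-1 cycle shorter than AID-ROD cancel every first-order error, and the dominant second-order errors as well?

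Here we show that it can, using two new ingredients. First, the dipolar error of a Heisenberg–Weyl cycle with finite pulses reduces to one number, which the tone imbalance can always set to zero. Second, three cyclic shifts of one 18-pulse block cancel each other's second-order errors.

Several other ingredients are borrowed. The ordering of the block is a self-correcting word of Bouland and Giurgică-Tiron [12], who proved its first-order single-qudit robustness. Its ideal-pulse limit is an oriented group sequence of the type studied in Ref. [8], and we claim no novelty for that limit. Retuning a pulse parameter with the duty cycle is familiar from solid-state NMR [13], as is mirror symmetrization [14]. Cyclically shifted blocks also appear in AID-ROD [5].

## TIDE: Tone-Imbalanced Decoupling on Eulerian cycles

We use the model of Refs. [4,5]. Write $S=S^z$ and $P=|0\rangle\langle0|$, and let $W$ swap two spins. Then

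$$
H=\sum_i\left(h_iS_i+D_iS_i^2\right)+\sum_{ij}J_{ij}V_{ij},\qquad
V=S\otimes S-\tfrac12W\left(S^2\otimes P+P\otimes S^2\right). \tag{1}
$$

The second term of $V$ is the flip-flop on the transitions $|0\rangle\leftrightarrow|\pm1\rangle$.

A two-tone pulse couples $|0\rangle$ to a unit "bright" vector $|v\rangle$ in the span of $|\pm1\rangle$:

$$
H_c(t)=\tfrac12\Omega(t)\,G_v,\qquad G_v=|v\rangle\langle0|+|0\rangle\langle v|. \tag{2}
$$

The tones have amplitudes and phases $\Omega_\pm e^{i\varphi_\pm}=\Omega\langle\pm1|v\rangle$, and the rotation angle is $\theta(t)=\frac12\int_0^t\Omega\,dt'$. For equal amplitudes, $\theta$ is the usual spin-1 angle. Drive errors multiply the tones by $1+\epsilon_\pm$. All errors are static and may vary from spin to spin.

TIDE uses two pulses, $A$ and $B$, with a common envelope, total angle $2\pi/3$, and bright vectors

$$
|a\rangle=\cos\beta\,|{+1}\rangle+\sin\beta\,|{-1}\rangle,\qquad
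|b\rangle=i\left(e^{i\chi}\sin\beta\,|{+1}\rangle+e^{-i\chi}\cos\beta\,|{-1}\rangle\right). \tag{3}
$$

A *step* is one pulse together with any adjoining wait, and lasts $t_0$. We fix the tone imbalance $m=\cos2\beta$ and the phase $\chi$ by

$$
\boxed{\,m^2=\frac{3}{9-2\eta}\,},\qquad
\sin2\beta\cos\chi=\frac1{\sqrt3},\qquad
\eta=\frac1{t_0}\int_0^{t_0}\left[1-\cos3\theta(t)\right]dt. \tag{4}
$$

A real $\chi$ exists whenever $m^2\le2/3$. Since $0\le\eta\le2$ gives $m^2\le3/5$, there is a solution for every envelope.

For rectangular pulses of length $t_p$, $\eta$ is the duty cycle $t_p/t_0$. With no waits, for example, the weak-to-strong amplitude ratio is $(\sqrt7-\sqrt3)/2\simeq0.457$. The tone phases are then $(0,0)$ for $A$ and approximately $(130.2^\circ,49.8^\circ)$ for $B$.

With time running from left to right, define a block and two of its cyclic shifts:

$$
\begin{aligned}
w_0&=ABB\;BAB\;BBA\;BAA\;ABA\;AAB,\\
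w_1&=BAB\;BBA\;BAA\;ABA\;AAB\;ABB,\\
w_2&=BBA\;BAA\;ABA\;AAB\;ABB\;BAB.
\end{aligned} \tag{5}
$$

**TIDE-18** is $w_0$, and **TIDE-54** is $w_0w_1w_2$. **TIDE-108** is TIDE-54 followed by the same waveform played backwards, with both tone phases advanced by $\pi$.

**TIDE-E** is intended for long waits. Start from TIDE-54 with rectangular pulses and no waits. Before each $A$, insert the echo

$$
\tau-\pi_{c}-\tau-\pi_{ic},\qquad
|c\rangle=\left(e^{i\chi/2}|{+1}\rangle+e^{-i\chi/2}|{-1}\rangle\right)/\sqrt2. \tag{6}
$$

Here $\tau$ is a wait, and $\pi_v$ is a rectangular $\pi$ pulse with bright vector $|v\rangle$ and the same $\Omega$. The cycle has 108 pulses. Its imbalance is

$$
m^2=\frac{96\,\tau+(168+21\sqrt3)\,t_p}{288\,\tau+440\,t_p}, \tag{7}
$$

which lies between $1/3$ and $1/2$. The condition on $\chi$ is unchanged.

## Error suppression in spin-1 NV ensemble

Let $\tilde H(t)$ be $H$ plus the drive errors, in the toggling frame of the ideal pulses. Over a cycle of length $T$, the first two Magnus terms are

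$$
\overline H^{(0)}=\frac1T\int_0^T\tilde H\,dt,\qquad
\overline H^{(1)}=\frac{-i}{2T}\int_0^Tdt\int_0^tdt'\,[\tilde H(t),\tilde H(t')].
$$

They are respectively of first and second order in $(h,D,\epsilon_\pm,J)$. We ignore global phases.

For an isolated spin, write the actual propagator of step $L\in\{A,B\}$ as $U_Le^{-iE_L}$. Here $U_L$ is the ideal propagator, and $E_L$ is traceless and Hermitian with $\|E_L\|\le\delta$. This covers disorder, drive errors and any distortion that repeats with the step.

**Theorem.** The following hold for any number of spins and any couplings $J_{ij}$. Parts (i)–(iii) hold for any envelope and duty cycle.

1. **(i)** TIDE-18 has $\overline H^{(0)}=0$.
2. **(ii)** TIDE-54 has $\overline H^{(0)}=0$. Its single-spin propagator is $I+O(\delta^3)$ for arbitrary $E_A$ and $E_B$. In particular, every term of $\overline H^{(1)}$ that does not contain $J$ vanishes.
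3. **(iii)** TIDE-108 has $\overline H^{(0)}=0$, and $\overline H^{(1)}$ contains only terms proportional to $\epsilon_\pm J$.
4. **(iv)** TIDE-E has $\overline H^{(0)}=0$. Its single-spin propagator is $I+O(\delta^3)$, uniformly in $h\tau$, with
$$\delta=O\big(|h|t_p+|D|(\tau+t_p)+|\epsilon_+|+|\epsilon_-|\big).$$

Table I compares these guarantees with those reported for AID-ROD-1. Part (iv) addresses the conditions of Ref. [5], where megahertz disorder and $\tau=100$ ns make $h\tau$ of order one.

**Table I.** Residual errors with finite pulses.

| Sequence | Pulses | First order | Second order |
|---|---|---|---|
| AID-ROD-1 block [5] | 18 | $\epsilon_+-\epsilon_-$ and $J$ | no cancellation reported |
| AID-ROD-1 cycle [5] | 126 | $J$ reduced | no cancellation reported |
| TIDE-18 | 18 | **none** | present |
| TIDE-54 | 54 | **none** | only terms containing $J$ |
| TIDE-108 | 108 | **none** | **only $\epsilon_\pm J$** |
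| TIDE-E | 108 | **none** | only terms containing $J$ |

The length 18 is minimal among sequences that tolerate an arbitrary, independent systematic error on each type of step. For each type, the average over its toggling frames must be the completely depolarizing channel. That channel has Kraus rank 9, so the type must occur at least nine times (cf. Ref. [15]). One type is not enough, because an error that commutes with its propagator accumulates.

## Physical interpretation and proof of the cancellations

### The two pulses are a clock and a shift

Equations (3) and (4) give $\langle a|b\rangle=i/\sqrt3$. We can therefore define an orthonormal basis $e_0,e_1,e_2$ by

$$
|a\rangle=\frac{e_1+e_2}{\sqrt2},\qquad
|0\rangle=\frac{e_1-e_2}{\sqrt2},\qquad
|b\rangle=\frac{i\,(e_1+e_2-2e_0)}{\sqrt6}.
$$

Let $\omega=e^{-2\pi i/3}$, $Ze_k=\omega^ke_k$ and $Xe_k=e_{k+1}$, with indices modulo 3. Substitution gives $G_a=\mathrm{diag}(0,1,-1)$ and $G_b=i(X-X^\dagger)/\sqrt3$. On the eigenvectors of $X$ with eigenvalues $1,\omega,\omega^2$, the operator $G_b$ equals $0,1,-1$. Hence $U_A=Z$ and $U_B=X$.

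Up to a phase, the frame before a step is $Z^xX^y$, where $r=(x,y)$ counts the preceding $A$ and $B$ steps modulo 3. Labeling each step by $xy$, the block $w_0$ reads

$$
A_{00}B_{10}B_{11}B_{12}A_{10}B_{20}B_{21}B_{22}A_{20}\;
B_{00}A_{01}A_{11}A_{21}B_{01}A_{02}A_{12}A_{22}B_{02}. \tag{8}
$$

Each type of step starts exactly once from each of the nine frames, and the path closes. The same is true of $w_1$ and $w_2$. The first-order error of each type is therefore averaged over global conjugation by the nine operators $g=Z^xX^y$ [6].

Call this average $\mathcal T$. On one spin, $\mathcal T(M)=\mathrm{tr}(M)\,I/3$. All first-order single-spin errors thus cancel, including the differential drive error.

### The imbalance removes the dipolar interaction

The operators $g$ form an orthogonal basis, on which conjugation acts by nine distinct characters. For two spins this gives

$$
\mathcal T(M\otimes N)=\frac19\sum_g\mathrm{tr}(g^\dagger M)\,\mathrm{tr}(gN)\;g\otimes g^\dagger,
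\qquad W=\frac13\sum_g g\otimes g^\dagger. \tag{9}
$$

Using $S^2=I-P$, rewrite the interaction as

$$
V=S\otimes S+P\otimes P-\tfrac12W(P\otimes I+I\otimes P). \tag{10}
$$

During a pulse, each single-spin operator $M$ becomes $M(\theta)=e^{i\theta G_v}Me^{-i\theta G_v}$. The last term of Eq. (10) always averages to $-W/3$, so

$$
\mathcal T\big(V(\theta)\big)=\frac19\sum_g\,[f(g)-1]\;g\otimes g^\dagger,\qquad
f(g)=|\mathrm{tr}\,gS(\theta)|^2+|\mathrm{tr}\,gP(\theta)|^2. \tag{11}
$$

We have $f(I)=1$ and $f(g^\dagger)=f(g)$. Parseval's identity gives $\sum_gf(g)=3(\mathrm{tr}S^2+\mathrm{tr}P^2)=9$. Hence

$$
f(Z)+f(X)+f(ZX)+f(ZX^\dagger)=4. \tag{12}
$$

Decoupling requires each of these four weights to have time average 1.

A symmetry reduces this to one condition. Define the unitary $R$ by $R|0\rangle=|0\rangle$ and $R|{\pm1}\rangle=ie^{\mp i\chi}|{\mp1}\rangle$. Then $R|a\rangle=|b\rangle$ and $R|b\rangle=-|a\rangle$, so conjugation by $R$ sends

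$$
S\to-S,\qquad P\to P,\qquad Z\to X,\qquad X\to Z^\dagger.
$$

The weights during $B$ are therefore those during $A$, with $Z\leftrightarrow X$ and $ZX\leftrightarrow ZX^\dagger$ exchanged. Together with Eq. (12), this shows that the time averages have the form

$$
\bar f(Z)=\bar f(X)=1+\kappa,\qquad \bar f(ZX)=\bar f(ZX^\dagger)=1-\kappa. \tag{13}
$$

It remains to compute $\kappa$. Since $\langle a|S|a\rangle=m$, $S|0\rangle=0$ and $\mathrm{tr}S=0$, in the basis $e_k$ we have

$$
S=\begin{pmatrix}-m&\sigma^*&\sigma^*\\ \sigma&m/2&m/2\\ \sigma&m/2&m/2\end{pmatrix},\qquad
P=\frac12\begin{pmatrix}0&0&0\\0&1&-1\\0&-1&1\end{pmatrix}.
$$

The relation $\langle b|S|b\rangle=-m$ fixes $\mathrm{Re}\,\sigma=m/2$. Pulse $A$ is diagonal in this basis, and $\mathrm{tr}XM=M_{01}+M_{12}+M_{20}$. During $A$, therefore,

$$
\begin{aligned}
\mathrm{tr}\,ZS(\theta)&=-\tfrac32m, & \mathrm{tr}\,ZP(\theta)&=-\tfrac12,\\
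\mathrm{tr}\,XS(\theta)&=me^{-i\theta}+\tfrac12me^{2i\theta}, & \mathrm{tr}\,XP(\theta)&=-\tfrac12e^{2i\theta}.
\end{aligned}
$$

The corresponding weights are

$$
f(Z)=\frac{9m^2+1}{4},\qquad f(X)=\frac{9m^2+1}{4}-m^2(1-\cos3\theta). \tag{14}
$$

Averaging over one $A$ step and one $B$ step gives

$$
\kappa=\frac{(9-2\eta)\,m^2-3}{4}. \tag{15}
$$

This vanishes under Eq. (4), which proves (i), and the same argument applies to $w_1$ and $w_2$. Keeping the ideal-pulse value $m^2=1/3$ would instead leave $\kappa=-\eta/6$.

No choice of timing achieves this cancellation with equal-amplitude pulses on the twelve frames $\tilde S=\pm S^\mu,\pm\{S^\mu,S^\nu\}$, $\mu\ne\nu$, that underlie DROID-C3PO [4]. To see this, use the Cartesian states defined by $S^\mu|\mu\rangle=0$. In each frame, $\tilde P$ projects onto one of them and $\tilde S$ has zero diagonal. An equal-amplitude pulse mixes $\tilde S$ only with an operator coupling that state to its complement, so the diagonal stays zero. Equation (10) then gives

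$$
\sum_\mu\langle\mu\mu|\tilde V|\mu\mu\rangle=-\sum_\mu n_\mu(1-n_\mu),\qquad n_\mu=\langle\mu|\tilde P|\mu\rangle.
$$

This is zero during waits and negative almost everywhere during pulses, so its time average cannot vanish.

### Three cyclic shifts remove second-order local errors

Let $E_j$ be the error of step $j$ in the toggling frame. Each block has $\sum_jE_j=0$, so its propagator is

$$
I-\tfrac12C+O(\delta^3),\qquad C=\sum_{j>k}[E_j,E_k].
$$

We must show that the operators $C$ of the three blocks add to zero.

Expand $E_L=\sum_{p\ne0}E_L^{p}$ over $p\in\mathbb Z_3^2$, where $E_L^p$ acquires the phase $\omega^{p\cdot r}$ in frame $r$. Each component is a multiple of one operator $g$, and components $p$ and $q$ commute when $q=\pm p$.

Now take $q\ne\pm p$. Let $u_j=\omega^{p\cdot r_j}$ on steps of type $L$ and $v_j=\omega^{q\cdot r_j}$ on steps of type $L'$, with both zero elsewhere. The coefficient of $[E_L^p,E_{L'}^q]$ in $C$ is $\Lambda(u,v)-\Lambda(v,u)$, where

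$$
\Lambda(u,v)=\sum_ju_j\sum_{k<j}v_k.
$$

By Eq. (8), $\sum u_j=\sum v_j=\sum u_jv_j=0$. It follows that $\Lambda$ is antisymmetric and is unchanged when both lists are cyclically rotated.

The blocks $w_1$ and $w_2$ begin at the points $r_0=(1,2)$ and $(2,1)$ of path (8). Run from the identity frame, they follow that path translated by $-r_0$, which multiplies $\Lambda$ by $\omega^{-(p+q)\cdot r_0}$. The three contributions therefore cancel unless $p+q=\pm(1,1)$.

The two signs are related by complex conjugation, so only three pairs remain:

$$
\{p,q\}=\{(1,0),(0,1)\},\qquad\{(2,1),(2,0)\},\qquad\{(1,2),(0,2)\}.
$$

Rotating Eq. (8) by nine steps exchanges $A\leftrightarrow B$ and $x\leftrightarrow y$, so the third pair follows from the second. Each of the first two pairs has four assignments of step types. Table II evaluates all eight sums directly from Eq. (8).

**Table II.** The remaining second-order coefficients. The constants $c_x$ and $c_y$ depend only on their index and drop out of the sums.

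| $u$ | $v$ | $\sum_{k<j}v_k$ where $u_j\neq0$ | $\Lambda(u,v)$ |
|---|---|---|---|
| $A$: $\omega^x$ | $A$: $\omega^y$ | $c_y+x\omega^y$ | $(\omega+2\omega^2)\sum_y\omega^y$ |
| $B$: $\omega^y$ | $B$: $\omega^x$ | $c_x+y\omega^x$ | $(\omega+2\omega^2)\sum_x\omega^x$ |
| $A$: $\omega^x$ | $B$: $\omega^y$ | $0,\,1,\,1+\omega$ for $y=0,1,2$ | $(2+\omega)\sum_x\omega^x$ |
| $B$: $\omega^x$ | $A$: $\omega^y$ | $x$ for $x=1,2$; $\;3,\,3+3\omega,\,0$ along $x=0$ | $6(1+\omega+\omega^2)$ |
| $A$: $\omega^{2x+y}$ | $A$: $\omega^{2x}$ | $0,\,1,\,1+\omega^2$ for $x=0,1,2$ | $(1+\omega+\omega^2)\sum_y\omega^y$ |
| $B$: $\omega^{2x+y}$ | $A$: $\omega^{2x}$ | $0,\,1,\,1+\omega^2$ for $x=0,1,2$ | $(1+\omega+\omega^2)\sum_y\omega^y$ |
| $B$: $\omega^{2x+y}$ | $B$: $\omega^{2x}$ | $c_x+y\omega^{2x}$ | $(\omega+2\omega^2)\sum_x\omega^{4x}$ |
| $A$: $\omega^{2x+y}$ | $B$: $\omega^{2x}$ | $c_y$ for $y=1,2$; $\;0,\,3\omega^2,\,-3$ along $y=0$ | $3\omega-3\omega$ |

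Every entry in the last column is zero, which proves (ii).

### The mirror image removes second-order interaction terms

Write $\tilde H=K_{\rm loc}+K_J+K_\epsilon$, separating disorder, interactions and drive errors. Let $\mathcal Q[K]$ be the time-ordered double integral of $[K(t),K(t')]$ over TIDE-54.

The second half of TIDE-108 retraces the ideal propagator, with the sign of the drive reversed. Its toggling-frame Hamiltonian is thus $K_{\rm loc}+K_J-K_\epsilon$ in reverse time order. Each half has zero mean, so commutators between the halves vanish, and

$$
\overline H^{(1)}\propto\mathcal Q[K_{\rm loc}+K_J+K_\epsilon]-\mathcal Q[K_{\rm loc}+K_J-K_\epsilon].
$$

Only terms linear in $K_\epsilon$ survive the subtraction. By (ii), $\mathcal Q[K_{\rm loc}\pm K_\epsilon]=0$. This leaves the cross term between $K_\epsilon$ and $K_J$, which proves (iii).

### Echoes allow strong dephasing between pulses

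Both $\pi$ pulses in Eq. (6) have the ideal propagator $I-2|c\rangle\langle c|-2P$. It squares to $I$, reverses $S$ and preserves $P$. With perfect instantaneous pulses, the echo therefore equals $e^{-2iD\tau S^2}$ for every $h$.

Each real pulse differs from its ideal propagator by $O\big((|h|+|D|)t_p+|\epsilon_+|+|\epsilon_-|\big)$ in norm. All other factors are unitary, so the echo and the following $A$ form one step whose error obeys the bound in (iv). The proof of (ii) allowed arbitrary step errors, and so gives the single-spin claim.

For the interaction, note that $R|c\rangle=i|c\rangle$. Moreover, a pulse with bright vector $-|c\rangle$ has the same weights $f$ as one with $|c\rangle$, after $\theta\to\pi-\theta$. Thus $R$ exchanges the averaged contributions of the two $\pi$ pulses, and Eq. (13) still holds.

To find $\kappa$, put $|d\rangle=S|c\rangle$. Equations (3), (4) and (6) give

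$$
\xi\equiv|\langle a|d\rangle|^2=|\langle e_0|c\rangle|^2=1-|\langle a|c\rangle|^2=\tfrac12\left(1-1/\sqrt3\right).
$$

Using $S=|c\rangle\langle d|+|d\rangle\langle c|$ and $Z=-\frac12I+\frac32|e_0\rangle\langle e_0|-\frac{i\sqrt3}2G_a$, we find during $\pi_c$

$$
\begin{aligned}
\mathrm{tr}\,ZS(\theta)&=-\tfrac32m\cos\theta+i\sqrt3\,\sin\theta\;\mathrm{Im}\langle d|a\rangle,\\
\mathrm{tr}\,ZP(\theta)&=-\tfrac12+\tfrac32\xi\sin^2\theta+i\sqrt3\,\sin\theta\cos\theta\;\mathrm{Im}\langle a|c\rangle.
\end{aligned}
$$

Averaging over $c$ and $ic$ replaces each $(\mathrm{Im}\,z)^2$ by $|z|^2/2$. The mean of $f(Z)$ over both $\pi$ pulses is then

$$
f_\pi=\frac{9m^2}8+\frac14+\frac{27}{32}\xi^2+\frac3{16}(1-\xi)=\frac{9m^2}8+\frac{40-7\sqrt3}{64}.
$$

Each $\pi$ pulse lasts $3t_p/2$. Adding the waits, the pulses $A$ and $B$, and the $\pi$ pulses, the condition $\kappa=0$ becomes

$$
2\tau\,\frac{9m^2-3}{4}+2t_p\,\frac{7m^2-3}{4}+3t_p\,(f_\pi-1)=0.
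$$

Its solution is Eq. (7). This completes the proof of the theorem. ∎

For short pulses, the term linear in $J$ can also be found at arbitrary $h\tau$. Take $t_p\to0$ and $D=\epsilon_\pm=0$, and include the $h$ terms in the toggling frame. During a wait, $V$ becomes

$$
S\otimes S-\tfrac12W\left[\cos\phi\,(S^2\otimes P+P\otimes S^2)+i\sin\phi\,(P\otimes S-S\otimes P)\right],
$$

where $\phi$ sweeps uniformly between $0$ and $\Phi=(h_i-h_j)\tau$.

Now $m^2=1/3$. The traces preceding Eq. (14), with Parseval's identity and $R$ applied to $S$ and $P$ separately, give $|\mathrm{tr}\,gS|^2=3/4$ and $|\mathrm{tr}\,gP|^2=1/4$ for all $g\ne I$. Hence $\mathcal T(S\otimes S)=(3W-I)/12$ and $\mathcal T(P\otimes P)=(I+W)/12$. Conjugation by $R^2$ fixes $S$ and $P$ and sends $g$ to a multiple of $g^\dagger$, so Eq. (9) also gives $\mathcal T(P\otimes S)=\mathcal T(S\otimes P)$. The average interaction is therefore

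$$
\overline V=\left(1-\frac{\sin\Phi}{\Phi}\right)\frac{3W-I}{12}. \tag{16}
$$

This isotropic exchange only multiplies a uniformly prepared state $|\psi\rangle^{\otimes n}$ by a phase.

## Outlook

Unbalancing the two tones lets a block as short as one AID-ROD block cancel the whole first-order Hamiltonian. Cycles shorter than the full AID-ROD cycle then remove all second-order single-spin errors. The sequences need only the amplitude and phase control already present in two-tone NV experiments.

We have not measured or simulated a coherence time. The theorem treats static, repeatable errors, and a higher order of suppression ensures an advantage only when $\delta$ is small enough. Fluctuating noise, history-dependent pulse transients and third-order terms may decide the comparison in a given sample. A direct test would run TIDE-E against AID-ROD-1 while varying the two tone amplitudes separately.

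Two theoretical questions remain. The first is whether a cycle of similar length can also remove the $\epsilon_\pm J$ term. The second is whether a few tunable pulse parameters suffice for qudits with more than three levels, where Heisenberg–Weyl averaging again leaves a short list of scalar conditions. For automated searches, our results suggest adding the tone ratio and the rotation angle to the design variables.
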